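\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}
\def\cD{{\mathscr D}}
\def\cE{{\mathscr E}}
\def\cH{{\mathscr H}}
\def\cM{{\mathscr M}}
\def\cU{{\mathscr U}}
\def\dR{{\mathrm{dR}}}
\def\Ker{\operatorname{Ker}}
\def\Image{\operatorname{Im}}
\def\Lie{\operatorname{Lie}}
\def\Pic{\operatorname{Pic}}
\def\Per{\operatorname{Per}}
\def\Sol{\operatorname{Sol}}
\def\res{\operatorname{res}}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\a{\alpha}\def\b{\beta}\def\m{\mu}\def\l{\lambda}
\def\pl{\partial_\lambda}
\def\pair#1#2{\langle #1,#2\rangle}
\def\FF#1#2#3{{}_2F_1\left({#1 \atop #2};#3\right)}
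\def\FFF#1#2#3{{}_3F_2\left({#1 \atop #2};#3\right)}
\def\GG#1#2{\Gamma\left({#1 \atop #2}\right)}

\begin{document}
\title[A Short Proof of the Regulator Formula]
{A Short Proof of the Regulator Formula for $K_1$ of Hypergeometric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the period formula and the regulator formula of Asakura and Otsubo
for deformations of hypergeometric fibrations.
The periods come from one Euler transform.
The regulator is found by differentiating one explicit de Rham class,
with no integration over Lefschetz thimbles.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{AO}, which continues \cite{AO2}, Asakura and Otsubo computed the periods and
$K_1$-regulators of a family of varieties built from a hypergeometric fibration.
This paper gives a shorter proof of both of their main theorems.

Take a hypergeometric fibration $f:X\to\P^1$ (\S\ref{def-sect}) and pull it back along
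$t=\l-s^l$. As $\l$ varies, a character $\chi$ cuts out a piece $W$ of rank two from the
second cohomology of the resulting varieties.
The \emph{period formula} expresses the periods of $W$ by Gauss hypergeometric functions.
The fibers over $t=1$ give an extension of a rank one structure by the dual of $W$,
and the \emph{regulator formula} expresses its class by a function $H_\m$ of type ${}_3F_2$.
These are Theorems \ref{main1} and \ref{main2}, numbered as in \cite{AO}.
There they are obtained for some value of an exponent $\m$ and for a certain differential
operator $\Theta$. We obtain them for every $\m$ in the given class modulo $\Z$ and for every
$\Theta\ne0$, in particular for $\Theta=1$.

The proof in \cite{AO} integrates holomorphic $2$-forms over Lefschetz thimbles on a
desingularization. It uses contiguity relations to produce $\Theta$, a moment argument to
show $\Theta\neq0$, a description of the regulator by thimbles from \cite{AO2}, and a double
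integral to recognize ${}_3F_2$. Two changes remove all of these steps.
First, neither formula depends on the Hodge filtration. So we replace the holomorphic
form by a de Rham class $\omega$ which satisfies the Gauss equation itself.
Its Euler transform $\eta_\m$ again satisfies a Gauss equation $\cD\eta_\m=0$, and generates $W$.
Second, the identity
\begin{equation}\label{key}
\pl\left[\frac1{t-1}\left(\frac{\l-1}{\l-t}\right)^{\m}\right]
=-\m(\l-1)^{\m-1}(\l-t)^{-\m-1}
\end{equation}
shows that the derivative of the regulator is a multiple of the corresponding generator of
the dual of $W$. This gives the equation $\cD\phi=-(\l-1)^{\m-1}$ for the regulator, and the
monodromy at infinity selects the solution $H_\m$.

Several ingredients are borrowed. The monodromy argument in Proposition \ref{gauss-prop},
which goes back to Riemann, follows \cite{AO2}. So does the idea of fixing the
transcendental constant by the degeneration at $t=1$.
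The Euler transform is classical \cite[Ch.~VIII]{Ince}; its modern form is Katz's middle
convolution \cite{Katz}.
Inhomogeneous Picard--Fuchs equations of higher cycles were studied by del Angel and
M\"uller-Stach \cite{dAM}, and for $K_1$ of cyclic coverings by Nemoto and Sato \cite{NS}.
Closest to \S\ref{reg-sect} is work of Golyshev and Kerr on variations with a point of
maximally unipotent monodromy. In \cite[Theorem C]{GK} the derivative of a lifted normal
function is shown to be a multiple of the holomorphic form. In \cite[\S4]{Kerr} a hypergeometric
normal function is identified by its inhomogeneous equation and its monodromy at infinity,
as we do in \S\ref{reg-part2}. We use none of their theorems, since \eqref{key} yields the
equation directly.

From \cite{AO} and \cite{AO2} we assume only the definitions. Besides classical facts on
${}_2F_1$, the proofs rely on Deligne's semisimplicity theorem, the Riemann--Hilbert
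correspondence, the description of the lowest weight part of $H^1$ of a curve, and
Poincar\'e duality. Each is stated where it is used.

\subsection*{Notations}
Varieties and algebraic sections are defined over $\Qb\subset\C$. We write
$(a)_n=a(a+1)\cdots(a+n-1)$,
\[
{}_{r+1}F_r\left({a_0,\dots,a_r\atop b_1,\dots,b_r};z\right)
=\sum_{n\ge0}\frac{(a_0)_n\cdots(a_r)_n}{(b_1)_n\cdots(b_r)_n}\frac{z^n}{n!},
\qquad
\GG{a,b}{c,d}=\frac{\Gamma(a)\Gamma(b)}{\Gamma(c)\Gamma(d)}.
\]
The local system of solutions of a differential operator $P$ is $\Sol(P)$.
Changing the branch of a rational power multiplies it by a root of unity, which does not affect
the theorems.

\section{Betti-de Rham Structures and Periods}
\subsection{Betti-de Rham structures}
By a \emph{Betti-de Rham structure} $H$ on a smooth variety we mean a local system $H_B$ of
$\Qb$-vector spaces, an algebraic vector bundle $H_\dR$ with a regular singular integrable
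connection, and an identification of $\C\ot H_B$ with the horizontal analytic sections of $H_\dR$.
The twist $H\ot\Q(r)$ has the same connection and the lattice $(2\pi i)^rH_B$.
We write $H^*$ for the dual and $\pair{\ }{\ }$ for the pairing of $H$ with $H^*$.

The \emph{periods} of a section $x$ of $H_\dR$ are the functions $\pair x\gamma$ with
$\gamma\in H_B^*$. Differential operators act on $H_\dR$ through the connection, and
$\pair{Px}\gamma=P\pair x\gamma$.
The \emph{period matrix} $\Per(H)$ is $(\pair{x_i}{\gamma_j})$ for an algebraic local frame
$(x_i)$ of $H_\dR$ and a local basis $(\gamma_j)$ of $H_B^*$. It is defined up to these choices.
If a commutative semisimple $\Q$-algebra $R$ of finite dimension acts on $H$, the
\emph{$\chi$-part} $H(\chi)$ is the direct summand on which $R$ acts through $\chi:R\to\Qb$.

\subsection{The Gauss operator}
For $a,b,c\in\Q$ put
\[
P(a,b,c)=z(1-z)\partial^2+(c-(a+b+1)z)\partial-ab,\qquad \partial=d/dz.
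\]
Its exponents are $0,1-c$ at $z=0$, are $0,c-a-b$ at $z=1$, and are $a,b$ at $z=\infty$.
The local system $\Sol(P(a,b,c))$ is irreducible if
\begin{equation}\label{irr}
a,\ b,\ c-a,\ c-b\notin\Z
\end{equation}
(see \cite[\S3]{BH}). The formal adjoint of $P=p_2\partial^2+p_1\partial+p_0$ is given by
$P^*y=\partial^2(p_2y)-\partial(p_1y)+p_0y$. Expanding, we find
\begin{equation}\label{adj}
P(a,b,c)^*=P(1-a,1-b,2-c).
\end{equation}

\begin{lem}\label{gen-lem}
Let $H$ be a Betti-de Rham structure of rank two on $\P^1\setminus\{0,1,\infty\}$, and let
$P=P(a,b,c)$ satisfy \eqref{irr}. Let $x\ne0$ be a global section of $H_\dR$ with $Px=0$.
\begin{enumerate}
\item The map $\gamma\mapsto\pair x\gamma$ is an isomorphism $\C\ot H_B^*\to\Sol(P)$, and
$x,\partial x$ is a frame of $H_\dR$. The section $x$ is unique up to $\Qb^\times$.
\item If $y\ne0$ is a global section of $H_\dR^*$ with $P^*y=0$, then
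\[
\pair xy=0,\qquad z(1-z)\pair{\partial x}y\in\Qb^\times.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map is nonzero and its target is irreducible of rank two, so it is an isomorphism.
The Wronskian of $P$ vanishes nowhere, so $x,\partial x$ is a frame.
By Schur's lemma two such sections differ by a constant factor. It is algebraic because
both sections are defined over $\Qb$.

(2) The frame $e_0,e_1$ dual to $x,\partial x$ satisfies
$\partial e_0=(p_0/p_2)e_1$ and $\partial e_1=-e_0+(p_1/p_2)e_1$. Hence
$P^*(e_1/p_2)=-\partial e_0+(p_0/p_2)e_1=0$.
By \eqref{adj}, part (1) applies to $H^*$ and $P^*$. It gives $y\in\Qb^\times e_1/p_2$.
\end{proof}

\section{Hypergeometric Fibrations}\label{HG-sect}
\subsection{Definition}\label{def-sect}
Let $X$ be a smooth projective variety and $f:X\to\P^1$ a surjection which is smooth over
$Y=\P^1\setminus\{0,1,\infty\}$, with coordinate $t$.
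Suppose that a commutative semisimple $\Q$-algebra $R_0$ of finite dimension acts on
$R^1f_*\Q|_Y$, respecting its Hodge and de Rham structures. Let $e_0:R_0\to E_0$ be a
surjection onto a number field, and put $(R^1f_*\Q)(e_0)=E_0\ot_{R_0}R^1f_*\Q$.
Following \cite[\S3.1]{AO}, we call $f$ a \emph{hypergeometric fibration} if
\begin{itemize}
\item $(R^1f_*\Q)(e_0)$ has rank two over $E_0$, and
\item the corresponding isogeny factor $\Pic^0_f(e_0)$ of the relative Picard variety has
totally degenerate semistable reduction at $t=1$.
\end{itemize}
In terms of the monodromy of $(R^1f_*\Q)(e_0)$ at $t=1$, the second condition says that it is
unipotent and that its logarithm $N$ satisfies $\Ker N=\Image N$.

\subsection{Basic properties}\label{basic-sect}
Let $V$ be any direct summand of rank two of the Betti-de Rham structure defined by
$(R^1f_*\Q)(e_0)$. Let $T_0,T_1,T_\infty$ be the local monodromies on the space of cycles
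$V_B^*$, with $T_0T_1T_\infty=1$. We assume that \emph{$T_0$ has the eigenvalue $1$}.
Write the eigenvalues of $T_\infty$ as $e^{2\pi i\a},e^{2\pi i\b}$ with $\a,\b\in\Q\cap[0,1)$.
Thus $\a,\b$ are, modulo $\Z$, the eigenvalues of the residue of the connection at $\infty$.
Put $L=P(\a,\b,\a+\b)$, in the variable $t$.

\begin{prop}\label{gauss-prop}
The spaces $\Ker(T_0-1)$ and $\Ker(T_1-1)=\Image(T_1-1)$ are lines, and $\a,\b\ne0$.
There is a global section $\omega\ne0$ of $V_\dR$ with $L\omega=0$.
\end{prop}
\begin{proof}
The equality $\Ker N=\Image N$ passes to direct summands, so $T_1$ is a single Jordan block.
The monodromy of a smooth projective family is semisimple \cite[\S4.2]{De2}.
Hence $V_B^*$ is irreducible.

Consider any irreducible local system of rank two on $Y$ such that $T_1$ is unipotent and
$T_0$ has the eigenvalue $1$. Nonzero vectors fixed by $T_0$ and by $T_1$ form a basis,
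and neither is a common eigenvector. After rescaling,
\[
T_0=\begin{pmatrix}1&u\\0&v\end{pmatrix},\quad
T_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad u\ne0.
\]
Here $\det(T_0T_1)=v$ and $\det(T_0T_1-1)=-u$. So the eigenvalues of $T_\infty$ differ from $1$
and determine the local system. This proves the first sentence.

Now $L$ satisfies \eqref{irr}, and its exponents show that $\Sol(L)\cong\C\ot V_B^*$.
A regular singular algebraic connection over $\C$ is determined by its local system
\cite[II.5.9]{De1}. So $\C\ot V_\dR$ is the connection defined by $L$, and $L$ has a nonzero
kernel on $\C\ot\Gamma(Y,V_\dR)$. Being $\Qb$-linear, it has one on $\Gamma(Y,V_\dR)$.
\end{proof}

We fix such an $\omega$.

\begin{prop}\label{norm-prop}
If $T_0\gamma=\gamma$, then $\pair\omega\gamma$ is holomorphic at $t=0$.
The line $\Ker(T_1-1)$ in $V_B^*$ has a basis $\delta$ such that
\begin{equation}\label{delta}
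\pair\omega\delta=2\pi i\cdot\FF{\a,\b}{1}{1-t}.
\end{equation}
\end{prop}
\begin{proof}
A nonzero solution which is single-valued around a regular singular point is meromorphic there,
and its order is an exponent. At $t=0$ both exponents $0$ and $1-\a-\b$ exceed $-1$, which
gives the first assertion. At $t=1$ both exponents are $0$. So any basis $\delta$ of
$\Ker(T_1-1)$ satisfies \eqref{delta} with some $c\in\C^\times$ in place of $2\pi i$.
We must show that $c\in2\pi i\,\Qb$.

Let $A\to Y$ be the abelian scheme dual to $\Pic^0_f(e_0)$; its first cohomology is
$(R^1f_*\Q)(e_0)$. By hypothesis $A$ extends over $t=1$ to a smooth group scheme with fiber
$A_1={\mathbb G}_m^g$, where $g=[E_0:\Q]$.
The exponential map $\Lie A\to A$ is a local analytic isomorphism, and its kernel over $t$ is
$H_1(A_t,\Z)$. So each element of $H_1(A_1,\Z)$ extends to a holomorphic section of this kernel
near $t=1$. This embeds $H_1(A_1,\Qb)$ in the monodromy invariants of $H_1(A_t,\Qb)$, and
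both spaces have dimension $g$. Thus $\delta$ comes from a nonzero $\delta_1\in H_1(A_1,\Qb)$.

Choose a coordinate $z$ of the torus with $\int_{\delta_1}dz/z\neq0$, and extend $dz/z$ to an
algebraic section $\varphi$ of $(\Lie A)^*$ near $t=1$. Then $\int_\delta\varphi$ is holomorphic
at $t=1$, with value in $2\pi i\,\Qb^\times$.
By Lemma \ref{gen-lem}(1), the $V$-component of the class of $\varphi$ is a $\Qb(t)$-linear
combination of $\omega$ and $\partial_t\omega$. Hence $\int_\delta\varphi\in c\cdot\Qb((t-1))$.
Comparing constant terms finishes the proof.
\end{proof}

\section{Period Formula}\label{period-sect}
\subsection{Setting}
Let $S=\P^1\setminus\{0,1,\infty\}$ with coordinate $\l$, and
$\cU=\{(t,\l)\in Y\times S\mid t\ne\l\}$.
Fix $l\geq1$, and let $\pi$ be the cyclic covering $s^l=\l-t$ of $\cU$. Put
\[
\cM=\pi_*\Q\ot\mathrm{pr}_1^*R^1f_*\Q,\qquad \cH=R^1\mathrm{pr}_{2*}\cM .
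\]
The group ring $R=R_0[\boldsymbol\mu_l]$ of the $l$th roots of unity acts on both.
Let $\chi:R\to\Qb$ be a homomorphism whose restriction to $R_0$ factors through $e_0$.
Write $\chi(\zeta)=\zeta^k$ for $\zeta\in\boldsymbol\mu_l$, and put $q=k/l$ and
$V=(R^1f_*\Q)(\chi)$. With the notation of \S\ref{basic-sect}, the hypotheses of \cite{AO} are
\begin{equation}\label{hyp}
\text{$T_0$ has the eigenvalue $1$},\qquad q\not\equiv0,\ \a,\ \b,\ \a+\b\pmod\Z .
\end{equation}
We assume them from now on.

Writing $(\l-t)^{m/l}$ for $s^m$, we have
\begin{equation}\label{shape}
\cM(\chi)=(\l-t)^q\ot V.
\end{equation}
As $\cU$ is affine, the sections of $\cH_\dR(\chi)$ are the classes $[v\,dt]$, where $v$ is a
section of $\cM_\dR(\chi)$ taken modulo the image of $\partial_t$.
The operator $\pl$ acts by differentiating $v$. Periods are integrals over twisted cycles,
which are made of paths loaded with a branch of $s$ and an element of $V_B^*$.

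Put $W=W_2\cH(\chi)$, the part of lowest weight. Its fiber at $\l$ is the image of
$H^1_c(U,\cM(\chi))$ in $H^1(U,\cM(\chi))$, where $U=\C\setminus\{0,1,\l\}$.
This description of the lowest weight part of $H^1$ holds for any geometric variation of pure
Hodge structure on a curve (\cite{Zu}, \cite{PS}).

\subsection{Theorem on periods}
Fix any rational number $\m\equiv q\pmod\Z$, and put
\begin{align*}
\eta_\m&=[(\l-t)^{\m-1}\omega\,dt]\in\Gamma(S,\cH_\dR(\chi)),\\
F_\m(\l)&=\frac1\m(\l-1)^\m\FF{\a,\b}{\m+1}{1-\l},\\
G_\m(\l)&=(-1)^\m\GG{\m,\ \m+1-\a-\b}{\m+1-\a,\ \m+1-\b}\FF{\a-\m,\b-\m}{\a+\b-\m}{\l}.
\end{align*}

\begin{thm}[Period formula]\label{main1}
The rank of $W$ is $2$, and $\eta_\m,\pl\eta_\m$ is a frame of $W_\dR$ on $S$.
Let $\Theta=g_0+g_1\pl\ne0$ with $g_0,g_1\in\Qb[\l,1/\l(\l-1)]$.
Then $\Theta\eta_\m,\pl\Theta\eta_\m$ is a frame outside a finite set, which is empty for
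$\Theta=1$. For this frame and a suitable local basis of $W_B^*$,
\[
\Per(W)=2\pi i\begin{pmatrix}
\Theta F_\m&\Theta G_\m\\ \pl\Theta F_\m&\pl\Theta G_\m\end{pmatrix}.
\]
\end{thm}

Every nonzero global section of $W_\dR$ has the form $\Theta\eta_\m$, so this includes the
section used in \cite{AO}.

\subsection{Proof of Period formula: Part 1}\label{period-part1}
We show that $W$ has rank two and contains $\eta_\m$.
With $\Delta_p^*$ a small punctured disc around $t=p$, there is an exact sequence
\[
0\to W_\l\to H^1(U,\cM(\chi))\to\bigoplus_{p=0,1,\l,\infty}H^1(\Delta_p^*,\cM(\chi))
\to H^2_c(U,\cM(\chi)).
\]
The monodromy at $t=\l$ is a scalar different from $1$, so $H^0$ and $H^2_c$ vanish.
Since $U$ has Euler characteristic $-2$, we get $\dim H^1(U,\cM(\chi))=4$.

The dual of $H^1(\Delta_p^*,\cM(\chi))$ consists of a circle around $p$ loaded with the local
invariants of $\cM(\chi)^*$. There are no such invariants for $p=\l,\infty$, because
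$q\not\equiv0,\a,\b$. For $p=0,1$ they form a line by Proposition \ref{gauss-prop}.
Let $\res_p$ be integration over the circle loaded with a basis of this line.
Then $W=\Ker(\res_0)\cap\Ker(\res_1)$, and it has rank $4-2=2$.
By Proposition \ref{norm-prop} and Cauchy's theorem,
\begin{equation}\label{cauchy}
\res_p[g\,\omega\,dt]=0\quad\text{if the function $g$ is holomorphic at $t=p$}\qquad(p=0,1).
\end{equation}
Hence $\eta_\m$ is a section of $W_\dR$.

\subsection{Proof of Period formula: Part 2}
Put $\cD=P(\a-\m,\b-\m,\a+\b-\m)$, in the variable $\l$.
It satisfies \eqref{irr} by \eqref{hyp} and Proposition \ref{gauss-prop}.
Put $\kappa=e^{2\pi i\m}\neq1$, and let $\Lambda$ be the $\Qb$-local system of periods of $\eta_\m$.

\begin{lem}\label{euler-lem}
We have $\cD\eta_\m=0$ and $2\pi iF_\m\in\Lambda$. In particular $\eta_\m\ne0$.
\end{lem}
\begin{proof}
Let $u=\l-t$. Substituting $t=\l-u$ and $t(1-t)=\l(1-\l)-(1-2\l)u-u^2$ in the coefficients of
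$L$, and using $\partial_t=-\partial_u$, we get
\begin{align*}
L^*u^{\m-1}={}&(\m-1)(\m-2)\l(1-\l)u^{\m-3}\\
&+(\m-1)\{\a+\b-\m-(\a+\b-2\m+1)\l\}u^{\m-2}-(\a-\m)(\b-\m)u^{\m-1}.
\end{align*}
The right side is $\cD u^{\m-1}$. Integration by parts gives
\[
\cD\eta_\m=[(L^*u^{\m-1})\,\omega\,dt]=[u^{\m-1}(L\omega)\,dt]=0.
\]

Let $1<\l<2$, and choose $\gamma\in V_B^*$ with $(T_1-1)\gamma=\delta$.
Let $Z$ be the Pochhammer contour around $1$ and $\l$, that is, the commutator of loops around
these points, loaded with $\gamma$ and the principal branch of $(\l-t)^{\m-1}$.
It is a twisted cycle since the monodromy at $t=\l$ is scalar. We claim that
\begin{equation}\label{poch}
\int_Z(\l-t)^{\m-1}\pair\omega\gamma\,dt=(1-\kappa)\,2\pi i\,F_\m(\l).
\end{equation}
Both sides are holomorphic functions of $\m\in\C\setminus\Z$, so we may assume
$\operatorname{Re}\m>0$. As $\pair\omega\gamma$ grows only logarithmically at $t=1$, the contour
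then shrinks to four copies of $[1,\l]$. They carry $T_1\gamma$, $-\kappa T_1\gamma$,
$\kappa\gamma$ and $-\gamma$, whose sum is $(1-\kappa)\delta$.
Now \eqref{poch} follows by integrating \eqref{delta} term by term with the beta integral
\[
\int_1^\l(\l-t)^{\m-1}(1-t)^n\,dt=\frac{n!}{\m\,(\m+1)_n}(\l-1)^\m(1-\l)^n.\qedhere
\]
\end{proof}

By Lemma \ref{gen-lem}(1), $\eta_\m,\pl\eta_\m$ is a frame of $W_\dR$, and
\begin{equation}\label{lattice}
\C\ot_\Qb\Lambda=\Sol(\cD).
\end{equation}
To find a second period we use the connection formula of Gauss and the transformation of Euler
\cite[\S\S2.9--2.10]{Er}. For $c,\,c-a-b\notin\Z$ they read
\begin{gather*}
\FF{a,b}{c}{1-\l}=\GG{c,\ c-a-b}{c-a,\ c-b}\FF{a,b}{a+b+1-c}{\l}+\l^{c-a-b}g(\l),\\
(1-\l)^{c-1}\FF{a,b}{a+b+1-c}{\l}=\FF{a+1-c,\ b+1-c}{a+b+1-c}{\l},
\end{gather*}
with $g$ holomorphic at $0$. Take $(a,b,c)=(\a,\b,\m+1)$ and continue $F_\m$ to $0<\l<1$.
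Then $F_\m-G_\m$ is $\l^{\m+1-\a-\b}$ times a function holomorphic at $0$.
So the monodromy $M_0$ at $\l=0$ satisfies
\[
(M_0-\varepsilon)F_\m=(1-\varepsilon)G_\m,\qquad \varepsilon=e^{2\pi i(\m-\a-\b)}\ne1,
\]
and hence $2\pi iG_\m\in\Lambda$.
The functions $F_\m$ and $G_\m$ are nonzero eigenvectors of the monodromy at $1$ and at $0$
respectively. Since $\Sol(\cD)$ is irreducible, they are not proportional.
Thus $2\pi iF_\m,\,2\pi iG_\m$ is a basis of $\Lambda$, which proves the theorem for $\Theta=1$.

In general $\Theta\eta_\m$ is a nonzero section with periods $2\pi i\Theta F_\m$ and
$2\pi i\Theta G_\m$. These are linearly independent, because the cycles annihilating
$\Theta\eta_\m$ form a proper local subsystem of the irreducible $\C\ot W_B^*$.
So the algebraic section $\Theta\eta_\m\wedge\pl\Theta\eta_\m$ is nonzero and has finitely many
zeros. This proves Theorem \ref{main1}. \qed

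\section{Regulator Formula}\label{reg-sect}
\subsection{Setting}\label{reg-setting}
Fix a polarization. As in \cite[\S5.1]{AO}, the ${}^t\chi$-part is the $\chi$-part for the
transposed action of $R$. The polarization therefore gives
\[
\cM({}^t\chi)\cong\cM(\chi)^*\ot\Q(-1)=(\l-t)^{-q}\ot V',\qquad V'=V^*\ot\Q(-1),
\]
and it realizes $V'$ as a direct summand of the kind considered in \S\ref{basic-sect}.
The numbers $(\a,\b,q)$ are replaced by $(1-\a,1-\b,-q)$, so \eqref{hyp} still holds.
The arguments of \S\ref{period-sect} used only \eqref{hyp} and \eqref{shape}, so they apply to
$\cM({}^t\chi)$. We mark the resulting objects with a prime: $\omega'$, $\delta'$,
$W'=W_2\cH({}^t\chi)$, and
\[
\eta'=[(\l-t)^{-\m-1}\omega'\,dt]\in\Gamma(S,W'_\dR),
\]
the last being formed with the exponent $-\m$.

Poincar\'e duality is a perfect pairing of $H^1_c(U,\cM(\chi))$ with $H^1(U,\cM({}^t\chi))$ into
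$\Q(-2)$, compatible with the Betti and de Rham structures and the connections.
Passing to the images of $H^1_c$ in $H^1$, we identify
\begin{equation}\label{dual}
W'\ot\Q(2)=W^*.
\end{equation}

Let $\cE\subset\cH({}^t\chi)$ be the kernel of $\res_0$, denoted $\cH'({}^t\chi)$ in \cite{AO}.
By \S\ref{period-part1} it is an extension
\begin{equation}\label{ext}
0\lra W'\lra\cE\lra C\ot\Q(-1)\lra0,
\end{equation}
where $C\ot\Q(-1)=H^1(\Delta_1^*,\cM({}^t\chi))$ has rank one and Hodge type $(2,2)$.
Pull back by any generically finite dominant map $\widetilde S\to S$ such that $\sqrt[l]{\l-1}$
is a function on $\widetilde S$. Then $C\ot\Q(1)$ has a basis $1$ which is both a Betti and
a de Rham section (we reprove this in Lemma \ref{xi-lem}). It is unique up to $\Qb^\times$.

The \emph{regulator} $\rho({}^t\chi)(1)$ is the class of \eqref{ext} twisted by $\Q(2)$.
Explicitly, lift $1$ locally to $\xi_B\in(2\pi i)^2\cE_B$ and to an algebraic section $\xi_F$ of
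$F^2\cE_\dR$. By \eqref{dual}, $\xi_B-\xi_F$ is a linear form on $W_\dR$ with analytic values,
and these forms are the \emph{local liftings} of $\rho({}^t\chi)(1)$.
Its relation with Beilinson's regulator on $K_1$ is explained in \cite[\S5.2]{AO}.

\subsection{Theorem on regulators}
Let $H_\m$ be the analytic continuation from $|\l-1|>1$ of
\[
H_\m(\l)=\frac{(\l-1)^{\m-1}}{(1-\a)(1-\b)}\FFF{1,1,1-\m}{2-\a,2-\b}{\frac1{1-\l}}.
\]

\begin{thm}[Regulator formula]\label{main2}
Let $\m$ and $\Theta$ be as in Theorem \ref{main1}. With respect to the frame
$\Theta\eta_\m$, $(\m-1)^{-1}\pl\Theta\eta_\m$ of $W_\dR$, and for a suitable basis $1$ and
local lifting,
\[
\rho({}^t\chi)(1)\equiv\bigl(\Theta H_\m,\ (\m-1)^{-1}\pl\Theta H_\m\bigr)
\pmod{\overline{\Q(\l)}^{\,2}}.
\]
\end{thm}

The two choices are also implicit in \cite{AO}. Another lifting adds periods.
Another basis multiplies the left side by an algebraic constant, which can be absorbed in the frame.

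\subsection{Proof of Regulator formula: Part 1}
We derive a differential equation for the regulator from the class
\[
\xi=\left[\left(\frac{\l-1}{\l-t}\right)^{\m}\omega'\,\frac{dt}{t-1}\right].
\]
It is $(\l-1)^\m$ times a global section of $\cH_\dR({}^t\chi)$ on $S$.

\begin{lem}\label{xi-lem}
The class $\xi$ lies in $\cE_\dR$, and its image in $C\ot\Q(1)$ is a basis for both the Betti and
the de Rham structure. Moreover $\pl\xi=-\m(\l-1)^{\m-1}\eta'$.
\end{lem}
\begin{proof}
By \eqref{cauchy}, $\res_0\xi=0$. Load the circle around $t=1$ with $\delta'$ and the branch of $s$
through $\sqrt[l]{\l-1}$. Then \eqref{delta} and the residue theorem give
$\res_1\xi=(2\pi i)^2$, which is the second assertion. The last one is \eqref{key}.
\end{proof}

The operator attached to $(1-\a,1-\b,-\m)$ in Lemma \ref{euler-lem} is
$P(1-\a+\m,1-\b+\m,2-\a-\b+\m)$, which equals $\cD^*$ by \eqref{adj}.
Thus $\eta'\ne0$ and $\cD^*\eta'=0$. Lemma \ref{gen-lem}(2) gives
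\begin{equation}\label{orth}
\pair{\eta_\m}{\eta'}=0,\qquad \l(1-\l)\pair{\pl\eta_\m}{\eta'}=c\in\Qb^\times.
\end{equation}
We take as the basis $1$ the image of $\xi_\dR=-\xi/(c\m)$. For a Betti lift $\xi_B$ of $1$, put
\[
\nu=\xi_B-\xi_\dR,\qquad \phi=\pair{\eta_\m}\nu .
\]
The difference $\xi_F-\xi_\dR$ is an algebraic section of $W'_\dR$.
So $\nu$ agrees with the local lifting $\xi_B-\xi_F$ modulo algebraic functions, and it suffices
to compute $\nu$. As $\xi_B$ is horizontal, Lemma \ref{xi-lem} gives
\begin{equation}\label{dnu}
\pl\nu=-c^{-1}(\l-1)^{\m-1}\eta'.
\end{equation}
By \eqref{orth} we get first $\pl\phi=\pair{\pl\eta_\m}\nu$, and then
\begin{equation}\label{inhom}
\cD\phi=\pair{\cD\eta_\m}\nu+\l(1-\l)\pair{\pl\eta_\m}{\pl\nu}=-(\l-1)^{\m-1}.
\end{equation}

\subsection{Proof of Regulator formula: Part 2}\label{reg-part2}
The function $H_\m$ solves the same equation, as is also noted in \cite[\S5.4]{AO}.
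To check this, put $z=\l-1$. Then
\[
\cD z^r=-r(r-\m)z^{r-1}-(r+\a-\m)(r+\b-\m)z^r.
\]
For $|z|>1$ we have
\[
H_\m=\sum_{n\ge0}\frac{w_n}{(n+1-\a)(n+1-\b)},\qquad
w_n=(-1)^n\frac{n!\,(1-\m)_n}{(1-\a)_n(1-\b)_n}z^{\m-1-n},
\]
and $\cD$ sends the $n$th term to $w_{n+1}-w_n$. Hence $\cD H_\m=-w_0=-(\l-1)^{\m-1}$.

Work near a point with $|\l-1|>1$. By \eqref{inhom}, $\psi=\phi-H_\m$ lies in $\Sol(\cD)$.
We show that it is a period.
Let $M$ be analytic continuation once counterclockwise along the circle with center $1$ through
this point. Both $\xi_\dR$ and $H_\m$ are $(\l-1)^\m$ times something single-valued on that
circle, so $M-\kappa$ annihilates them.
Thus $(M-\kappa)\nu=(M-\kappa)\xi_B$. The left side is a section of $W'$ and the right side lies
in $(2\pi i)^2\cE_B$, so both lie in $(2\pi i)^2W'_B=W_B^*$. Therefore
\[
(M-\kappa)\psi=\pair{\eta_\m}{(M-\kappa)\nu}\in\Lambda.
\]
The eigenvalues of $M$ on $\Sol(\cD)$ are $\kappa e^{-2\pi i\a}$ and $\kappa e^{-2\pi i\b}$, and
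neither equals $\kappa$. By \eqref{lattice}, $M-\kappa$ is bijective both on $\Sol(\cD)$ and on
$\Lambda$. Hence $\psi\in\Lambda$.

Write $\psi=\pair{\eta_\m}\sigma$ with $\sigma\in W_B^*$, and replace $\xi_B$ by $\xi_B-\sigma$.
Then
\[
\pair{\eta_\m}\nu=H_\m
\]
near the chosen point, and hence everywhere by analytic continuation.

Finally, for any algebraic section $x$ of $W_\dR$, the difference
$\pl\pair x\nu-\pair{\pl x}\nu=\pair x{\pl\nu}$ is an algebraic function by \eqref{dnu}.
Applying this to $x=\eta_\m$ and then to $x=\Theta\eta_\m$, we obtain
\[
\pair{\Theta\eta_\m}\nu\equiv\Theta H_\m,\qquad
\pair{\pl\Theta\eta_\m}\nu\equiv\pl\Theta H_\m\pmod{\overline{\Q(\l)}}.
\]
This proves Theorem \ref{main2}. \qed

\medskip

Direct differentiation gives $\pl\eta_\m=(\m-1)\eta_{\m-1}$ and $\pl H_\m=(\m-1)H_{\m-1}$.
So for $\Theta=1$ the theorem says that, in the frame $\eta_\m,\eta_{\m-1}$, the regulator is
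$(H_\m,H_{\m-1})$ modulo algebraic functions.

\end{document}
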